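\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\exc}{exc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{On the Number of Edges in 5-Connected\\ Maximally Linkless Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Dehkordi and Farr asked whether every maximally linkless graph on $n$ vertices has at least $3n-3$ edges. Gluing small graphs along edges or triangles gives counterexamples with as few as $\frac{25}{12}n$ edges. We prove that for 5-connected graphs the proposed bound is correct up to an additive constant: every 5-connected maximally linkless graph has at least $3n-C$ edges. The coefficient $3$ is best possible.
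\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We call a graph \emph{linkless} if it has an embedding in $\RR^3$ in which no two disjoint cycles are linked, and \emph{maximally linkless} if, in addition, joining any two nonadjacent vertices destroys this property. Confirming a conjecture of Sachs, Robertson, Seymour, and Thomas characterized linkless graphs by seven forbidden minors, the Petersen family~\cite{RST}.

Every maximally planar graph on $n\ge3$ vertices has $3n-6$ edges, and it is natural to ask how much of this survives in $\RR^3$. A theorem of Mader gives the upper bound $4n-10$ for linkless graphs~\cite{Mader}. A graph is \emph{apex} if deleting some vertex makes it planar. Apex graphs are linkless, and the maximal ones attain Mader's bound.

Lower bounds have been harder to find. J{\o}rgensen~\cite{Jor} and Dehkordi and Farr~\cite{DF} constructed maximally linkless graphs with $3n-3$ edges, and Dehkordi and Farr asked whether this is the minimum. Aires gave examples with fewer than $\frac{14}{5}n$ edges and proved the lower bound $2n$~\cite{Aires}. Naimi, Pavelescu, and Pavelescu lowered the ratio to $\frac{25}{12}$~\cite{NPP}.

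Both of these sparse families consist of many copies of one small graph, glued along a triangle or an edge. They leave open whether a maximally linkless graph can be sparse for any reason other than small cutsets. We shall show that it cannot: \emph{there is an absolute constant $C$ such that every 5-connected maximally linkless graph on $n$ vertices has at least $3n-C$ edges} (Theorem~\ref{main}). This is tight apart from the value of $C$ (Theorem~\ref{tight}). To our knowledge, the only earlier lower bound for these graphs is the $\frac52n$ that comes from the minimum degree.

The division of the proof into large walls and long strips, the auxiliary graph of a strip, and the exclusion of twisted strips follow the work of Kawarabayashi, Norine, Thomas, and Wollan on 6-connected graphs with no $K_6$ minor~\cite{KNTW1,KNTW2}. We use several of their lemmas. In their setting every large graph is apex. This is false for 5-connected graphs, and our main task is to find edges that can be added to the walls and strips that remain.

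\section{Main Results}

\subsection{Tools}

Write $\exc(G)=|E(G)|-3|V(G)|$. Linking numbers $\lk$ and sums of cycles are taken mod $2$.

Let $\cP$ be a set of disjoint paths in a graph. A \emph{bridge} is either an edge outside $\cP$ with both ends on $\cP$, or a component of the graph minus $V(\cP)$ together with its edges to $\cP$. We call $\cP$ \emph{stable} if every bridge attaches to at least two members of $\cP$. A \emph{rung} is a path joining two members and otherwise disjoint from $\cP$. Two disjoint rungs between the same two directed paths \emph{cross} if their ends occur in opposite orders on those paths. To \emph{reroute} a member is to replace one of its subpaths by a path with the same ends that is otherwise disjoint from $\cP$.

A \emph{planar disc} in $G$ is a subgraph drawn in a disc, bounded by a cycle, that contains every edge of $G$ at its interior vertices. A \emph{pinwheel} with $t$ vanes is formed from a circular ladder with $2t$ rungs by subdividing every other rung and joining the $t$ new vertices to one further vertex.

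We use the following known results. Numbers in~\cite{KNTW1,KNTW2} refer to the arXiv versions.

\begin{enumerate}
\item[(A)] \cite{RST} Linkless graphs are closed under minors, and $K_6$, $K_{3,3,1}$ and $K_{4,4}$ are not linkless. A graph is linkless if and only if it has an embedding in which all linking numbers are even. This holds if and only if it has a \emph{flat} embedding, one in which each cycle bounds a disc whose interior misses the graph.

\item[(B)] \cite{Bohme,RST} In a flat embedding, any family of cycles whose pairwise intersections are connected or empty bounds discs whose interiors miss each other and the graph.

\item[(C)] \cite{GM9}, \cite[Theorem 2.5]{KNTW1} Let $\Omega$ be a cyclically ordered set of vertices in a graph, and suppose that every nonempty vertex set disjoint from $\Omega$ has at least four neighbors. Then either the graph can be drawn in a disc with $\Omega$ in order on the boundary, or it has a \emph{cross}: two disjoint paths that meet $\Omega$ exactly in their ends, with these ends alternating in $\Omega$.

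\item[(D)] \cite[Lemmas 2.3, 2.4]{KNTW1} Let $P_1,\dots,P_k$ be a stable set of paths, where $P_i$ runs from $s_i$ to $t_i\ne s_i$. Suppose that every nonempty vertex set containing no $s_i$ or $t_i$ has at least four neighbors. Suppose also that rungs join only consecutive paths, that no two rungs cross, and that no rerouting of $P_i$ creates a rung between $P_{i-1}$ and $P_{i+1}$. Then the graph can be drawn in a disc with $s_1,\dots,s_k,t_k,\dots,t_1$ in order on the boundary, and with $P_1$ and $P_k$ on the boundary. If $k\ge4$ and indices are read cyclically, it can instead be drawn in an annulus, with the $s_i$ in order on one boundary circle and the $t_i$ on the other.

\item[(E)] \cite[Theorems 1.5, 1.6, Lemma 2.4]{KNTW2} Let $G$ be 5-connected, not apex, and without a $K_6$ minor. Then $G$ contains no subdivided pinwheel with 20 vanes. If the tree-width of $G$ is large enough in terms of $t$, then $G$ has a planar disc containing a wall of height $t$.

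\item[(F)] \cite{GM13,GM22,BST} There is a constant $h$ with the following property. If a planar disc of $G$ contains a wall of height $h$, the vertex $v$ lies in a central brick of that wall, and $G-v$ is linkless, then $G$ is linkless. This is the irrelevant vertex theorem, applied to the Petersen family.

\item[(G)] \cite[Lemma 3.1]{KNTW1} For all $w$ and $l$, every sufficiently large 5-connected linkless graph of tree-width at most $w$ has separations $(A_i,B_i)$, $1\le i\le l$, of a common order $q\le w$, with $A_i\subsetneq A_{i+1}$ and $B_i\supseteq B_{i+1}$, and with $q$ disjoint paths from the first separator to the last.
\end{enumerate}

\subsection{Planar discs}

In the two lemmas of this subsection, $G$ is a 5-connected maximally linkless graph with a planar disc containing a sufficiently high wall. A vertex is \emph{central} if it is within distance $100$ of a fixed vertex in the middle of the wall.

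\begin{lem}\label{retri}
All faces at central vertices are triangles. Suppose that $G'$ is obtained by replacing the inside of a cycle of central vertices with another triangulation, and that $G'$ is 5-connected. Then $G'$ is maximally linkless and $\exc(G')=\exc(G)$.
\end{lem}

\begin{proof}
Call a point of the disc \emph{deep} if it lies in a central brick of a subwall of height $h$. Suppose that we \emph{overlay} further vertices and edges on deep points, turning each crossing into a vertex. By (F), the new vertices and edges can be removed one at a time without changing whether the graph is linkless, until only a subdivision of $G$ remains. So the overlaid graph is linkless. It follows that $G'$ is linkless. It also follows that every deep face is a triangle, since any other face would admit a new edge. Euler's formula gives $\exc(G')=\exc(G)$.

Suppose that $G'+f$ is linkless for a new edge $f$. Take three deep annuli around the central vertices, bounded by cycles of the wall and far from each other and from the center. For one of them, say $A$, the subwalls of height $h$ centered in $A$ enclose no end of $f$. We may therefore overlay $G'+f$ within $A$. Let $D$ be the part of $G$ bounded by the outer cycle of $A$.

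If neither end of $f$ is surrounded by $A$, overlay a copy of $D$ with the same boundary. This shows that $G+f$ is linkless.

If exactly one end is surrounded, let $y$ be the other end and let $x$ be an interior vertex of $D$. Overlay a copy of $D$ in which the hole of $A$ takes the place of $x$. Contracting the hole shows that $G+xy$ is linkless.

If both ends are surrounded, the hole of $A$ contains a triangulated disc and one more edge. By (C), it has a cross on the inner cycle of $A$. Let $f'$ join the opposite vertices of two adjacent central triangles of $G$. These vertices are nonadjacent, since $G$ has no separating triangle. Draw $D+f'$ with one crossing, and overlay it so that the cross takes the place of the crossing. This shows that $G+f'$ is linkless.

Each case contradicts the maximality of $G$.
\end{proof}

We first use this lemma for a construction. It starts from a graph of the well-known double-cross type.

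\begin{thm}\label{tight}
There is a constant $C'$ such that, for arbitrarily large $n$, there are 5-connected maximally linkless graphs with $n$ vertices and at most $3n+C'$ edges.
\end{thm}

\begin{proof}
Take a 5-connected plane graph of large tree-width with an octagonal face $v_1\cdots v_8$. Draw the edges $v_1v_3$, $v_2v_4$, $v_5v_7$, $v_6v_8$ in this face with two crossings, letting $v_1v_3$ and $v_6v_8$ pass over. Two disjoint cycles cross an even number of times. If they cross twice, planarity forces their remaining paths to join $v_i$ to $v_{9-i}$, so the same cycle is on top at both crossings. Hence the graph is linkless. It is not apex, because deleting any vertex leaves a 3-connected plane graph with two crossing chords in a face.

Extend this graph to a maximally linkless graph $G$. By (E), Lemma~\ref{retri} applies to $G$. Replace a central vertex by any number of concentric copies of the cycle around it, each joined to the previous cycle as in an antiprism, and a vertex adjacent to the innermost copy. The resulting graphs are 5-connected, so they are maximally linkless with the same value of $\exc$.
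\end{proof}

\begin{lem}\label{shrink}
In Lemma~\ref{retri}, $G'$ can be chosen to have fewer vertices than $G$.
\end{lem}

\begin{proof}
Suppose not. The argument takes place among central vertices. As in a plane triangulation, a minimal cutset of size at most five that includes such a vertex contains a separating cycle.

First, \emph{a cycle of length $\ell$ encloses at most $\ell+1$ vertices}. Indeed, we may pass to a cycle on a subset of its vertices that bounds the largest possible disc, and so assume that it has no outside chord. If it encloses a vertex, then $\ell\ge5$. Replace its inside by an $\ell$-cycle, attached as in an antiprism, and one vertex adjacent to that cycle. This creates no separating cycle of length at most four, so the result is 5-connected. By assumption it is no smaller than $G$.

Next, \emph{a separating 5-cycle encloses either one vertex or a cap}, where a cap is the six interior vertices of an icosahedron with one vertex deleted. Suppose it encloses at least two vertices, and take an innermost 5-cycle with this property. If a vertex of this cycle had just one neighbor $p$ inside, we could move the cycle onto $p$. The new cycle would enclose a single vertex, and $p$ would have degree four. So adding a vertex outside the innermost cycle gives a triangulation of minimum degree five. It has at most twelve vertices, so it is the icosahedron, and the innermost cycle is the original one.

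Every edge lies on a separating 5-cycle, since otherwise we could contract it. Hence every edge lies in a triangle whose third vertex has degree five. Applying this to the edges at a vertex of degree five shows that its neighbors of degree five are consecutive, and that there are at least three of them.

Start with a set $J$ of two adjacent vertices of degree five, so that $J$ has six neighbors. Repeatedly add a vertex of degree five that forms a triangle with an edge of $J$. The number of neighbors never increases, so the process stops with $|J|\le7$. At that point every vertex of $J$ has three consecutive neighbors in $J$. The last step therefore decreased the number of neighbors, and $J$ is a cap. Thus every vertex of degree five lies in a cap whose boundary vertices have larger degree.

Consider the triangle just outside a boundary edge of a cap. Either it has a vertex in a second cap, or each of its other edges bounds another cap. In both cases a cycle of length at most nine encloses two caps, and so twelve vertices. This is a contradiction.
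\end{proof}

\subsection{The lower bound}

\begin{thm}\label{main}
There is a constant $C$ such that every 5-connected maximally linkless graph with $n$ vertices has at least $3n-C$ edges.
\end{thm}

\begin{proof}
A maximally linkless apex graph has $4n-10$ edges. It therefore suffices to show that, for every sufficiently large non-apex 5-connected maximally linkless graph $G$, there is a smaller 5-connected maximally linkless graph $G'$ with $\exc(G')\le\exc(G)$. If $G$ has large tree-width, this follows from (E) and Lemmas~\ref{retri} and~\ref{shrink}.

Otherwise apply (G), and label the vertices of each separator by the $q$ paths. Call two graphs with $q$ labeled vertices \emph{equivalent} if they induce the same graph on the labels, and gluing any third graph along the labels gives a 5-connected maximally linkless graph for both or for neither. By the forbidden minor theorem, this property is expressible in monadic second-order logic. So there are finitely many equivalence classes~\cite{Courcelle}, and $G[A_i]$ is equivalent to $G[A_j]$ for some $i<j$.

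Put $L=G[A_i]$, $S=G[B_i\cap A_j]$ and $L'=G[B_j]$. Let $G_N$ be obtained by gluing $L$, then $N$ copies of $S$, then $L'$. We have $G_1=G$, and by the equivalence every $G_N$ with $N\ge0$ is 5-connected and maximally linkless. For $N\ge1$ it is not apex, as it has $G$ as a minor. By Proposition~\ref{periodic} below, we can take $G'=G_0$.
\end{proof}

\begin{prop}\label{periodic}
In this situation, $\exc(G_0)\le\exc(G_1)$.
\end{prop}

The rest of this section proves the proposition. Suppose it is false.

Delete from $S$ the labeled vertices common to both of its ends. Every remaining component contains one of the labeled paths, since otherwise its copies would give a $K_{4,4}$ minor in $G_4$. The difference $\exc(G_1)-\exc(G_0)$ is a sum of contributions from these components. Fix a component whose contribution is negative.

From now on $G$ denotes $G_N$ for a large $N$. The deleted vertices adjacent to our component are called \emph{hubs}. The \emph{strip} is the subgraph induced by the hubs and the $N$ copies of the component. Its \emph{strands} are the labeled paths through it, directed from left to right. Hubs count as one-vertex strands, and the other strands are \emph{moving}.

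A \emph{cut} is a set $T$, with one vertex on each strand, that separates the two ends of the strip within the strip. Apart from the two end cuts, we only use cuts far from the ends. Every component of the strip minus $T$ meets a strand, since otherwise its translates and the strands would give a $K_{4,4}$ minor. So every vertex of the strip outside $T$ is to the left or to the right of $T$.

If no vertex of a cut $T'$ is to the left of $T$, the \emph{segment} $B=[T,T']$ is the subgraph induced by $T$, $T'$ and the vertices between them. Set
\[
\rho(B)=\exc(B)-\exc(G[T]).
\]
This is additive over consecutive segments, and \emph{it is negative on one period of the strip}.

A \emph{linkage} in $B$ is a set of $|T|$ disjoint paths from $T$ to $T'$. We index its members by the strands on which they start. By a lemma of Tutte~\cite[Lemma 2.1]{KNTW1} and the connectivity of $G$, the strands in any segment can be rerouted to give a stable linkage.

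\subsection{The cross-section of the strip}

\begin{lem}\label{rung}
If a rung joins two members of a linkage in $[T,T']$, then their ends in $T$ are adjacent, and so are their ends in $T'$.
\end{lem}

\begin{proof}
Extend the linkage along the strands to a whole number of periods, and repeat it until the permutation it induces is the identity. Inserting these periods at $T$ gives a minor of some $G_{N'}$, which is linkless. Contracting the linkage and the rung leaves $G$ together with the edge in question. By maximality this edge is already present. The argument for $T'$ is symmetric.
\end{proof}

Hence all cuts induce the same graph $\Gamma$ on the set of strands, and every linkage induces an automorphism of $\Gamma$. The moving strands induce a connected subgraph of $\Gamma$, and each hub has a moving neighbor.

A \emph{thin strip} is the Cartesian product of $\Gamma$ with a long path. We call its copies of $\Gamma$ \emph{levels} and its copies of the path \emph{rows}. The row of each hub is contracted to a point, and we may contract other rows too. A thin strip is a minor of sufficiently many periods, so \emph{inserting one at any cut keeps $G$ linkless}.

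For a set $J$ of strands, let $T_J$ be the corresponding part of a cut $T$. A \emph{fork} is a set consisting of a moving strand of degree three in $\Gamma$ and its three neighbors, at least two of which are moving.

\begin{lem}\label{section}
\begin{enumerate}
\item[(a)] A connected set of moving strands has at most three neighbors in $\Gamma$.
\item[(b)] No linkage has two crossing rungs.
\item[(c)] If $u$ is moving, each component of the subgraph of $\Gamma$ induced by the neighbors of $u$ is a single strand or a pair of hubs.
\item[(d)] Let $J$ be a fork or a 4-cycle of moving strands, and let $T$ be a cut. There is a vertex $w$ such that $T_J\cup\{w\}$ separates, in $G$, the parts of the strip on the two sides of $T$. Either $T=T_J\cup\{w\}$, or $T=T_J$ and $w$ is adjacent to no moving vertex of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), four neighboring rows and four levels of the connected set would give a $K_{4,4}$ minor.

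Now let $J$ be a fork, a cycle of moving strands, or a pair carrying crossing rungs in a linkage starting at $T$. Let $X$ and $Y$ be the parts of the moving strands of $J$ to the left and right of $T$. We claim that $G-T_J$ has no two disjoint $X$--$Y$ paths.

Suppose it has. We may assume that they meet $X\cup Y$ only in their ends. Extend them to $T_J$ along the strands, disjointly on each side. If two ends lie on one strand, use an edge of an end cut to move one of them to another strand. After inserting any number of periods at $T$, we have two disjoint \emph{returns}: paths joining the two ends of the inserted $J$-strands and otherwise avoiding them.

Two crossing rungs give a $K_{2,2}$ minor between the left and right ends of two paths. The same holds in a thin strip over a cycle or a fork of moving strands. To see this, choose $a,b,c\in J$ so that any two are joined in $\Gamma[J]$ avoiding the third. Join $a$ to $c$ at level $1$, $a$ to $b$ at level $2$, and $c$ to $b$ at level $3$. Split row $a$ after level $1$ and row $b$ after level $2$. In all these cases, four such blocks in succession and the two returns give a $K_{4,4}$ minor.

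It remains to consider a fork with center $u$, moving neighbors $a,b$ and a hub. The strands $a,b$, the paths $aub$ in many cuts, and the returns form a circular or M\"obius ladder, and the hub is adjacent to the middle of every rung. In the circular case some $G_{N'}$ contains a subdivided pinwheel, contrary to (E). In the M\"obius case there is a $K_{3,3,1}$ minor. This proves the claim.

By Menger's theorem, some set $T_J\cup\{w\}$ separates $X$ from $Y$. Thus $|J|\ge4$. This proves (b), and shows that no three moving strands form a triangle.

For (d), let $M$ be the segment extending two periods to each side of $T$. If $t\in T\setminus T_J$, then the translates of $T$ in $M$ give two $X$--$Y$ paths that share only vertices of the strand through $t$. So $w$ lies in $M$ on that strand, and $t$ is unique. On the other hand, an $X$--$Y$ path avoiding $T$ must leave the strip, and by using the end cuts it can be made to avoid $M$. Hence, if $t$ exists, there is no such path and we may take $w=t$. If $T=T_J$, such a path exists by 5-connectivity, so $w\notin M$.

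For (c), suppose first that a hub $z$ forms a triangle with moving strands $a,b$. In $G-z$, split their vertices in $T$ into left copies $a,b$ and right copies $a',b'$. Apply (C) to the order $(a,b,b',a')$. Its hypothesis holds: as $G-z$ is 4-connected, a set with at most three neighbors would contain all but three of its vertices, and the strands would give four disjoint paths to that set. A drawing in a disc would make $G-z$ planar. A cross would close the rows $a,b$ of a thin strip into a M\"obius ladder, giving a $K_{3,3,1}$ minor with $z$.

The only other way for (c) to fail is that $u$ is adjacent to three hubs forming a path $azc$. Split $u$ in $G-z$ and use the order $(u,a,u',c)$. Again a drawing would make $G-z$ planar. A cross would complete both the triangle $azc$ and a cycle through the row $u$, giving a $K_6$ minor.
\end{proof}

We call the components in (c) the \emph{sides} of $u$. By Lemma~\ref{rung}, \emph{no linkage has a rung between two different sides of a moving strand}. In particular, each bridge of a stable linkage that attaches to $u$ has all its other attachments in one side of $u$.

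\subsection{Adding edges}

A strand \emph{advances} in a segment $B=[T,T']$ if its vertices in $T$ and $T'$ differ. The edges inside $T$ or inside $T'$ are \emph{end edges}. We call $B$ a \emph{band} if the following hold for a stable linkage obtained by rerouting the strands.
\begin{itemize}
\item The advancing strands can be listed as a path $u_1,\dots,u_j$ of $\Gamma$.
\item There are sets $H$ and $H'$ of non-advancing strands, where $H$ is empty or a side of $u_1$, and $H'$ is empty or a side of $u_j$. They are disjoint if $j=1$.
\item Every bridge other than an end edge has its attachments in two consecutive terms of $H,u_1,\dots,u_j,H'$.
\end{itemize}
For a set $R$ of strands, let $\partial(R)$ be the number of edges of $\Gamma$ with at least one end in $R$.

\begin{lem}\label{band}
A band $B$ with advancing set $R$ satisfies $\rho(B)\ge\partial(R)-|R|-1$. If $H$ is empty, then the two ends of $u_1$ in $B$ are adjacent.
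\end{lem}

\begin{proof}
If $j=1$ and $|H|+|H'|\le2$, then by 5-connectivity $B$ has no vertex outside $T\cup T'$, and both claims are immediate. Assume otherwise.

Discard the end edges that do not join consecutive terms, and the non-advancing strands outside $H\cup H'$. Represent each nonempty one of $H,H'$ by a single new vertex, made into a path by adding two pendant edges. A nonempty set containing no end of a path and having at most three neighbors cannot contain a new vertex. As there are at most three hubs, it would then have at most four neighbors in $G$, which is impossible. The other hypotheses of (D) follow from Lemmas~\ref{rung} and~\ref{section}. So this graph can be drawn in a disc.

We claim that $G$ remains linkless when a new edge is drawn in this disc. An edge to a new vertex is understood to go to one vertex of the set it represents.

Let $G^*$ be obtained from $G$ by replacing $B$ with a thin strip in which only the rows in $R$ are uncontracted. It is linkless; fix a flat embedding. By (B), we can span the following cycles by discs with disjoint interiors:
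\begin{itemize}
\item the quadrilaterals between consecutive rows $u_i,u_{i+1}$;
\item the triangles formed by a vertex of $H$ and an edge of row $u_1$, and likewise for $H'$ and row $u_j$;
\item if $H$ or $H'$ is a pair $\{b,c\}$, one triangle $bcv$ with $v$ an inner vertex of the adjacent row.
\end{itemize}
We obtain a complex $\Sigma$ containing a rectangle $\Delta$ whose top is coned to each vertex of $H$ and whose bottom is coned to each vertex of $H'$. (If $j=1$, take $\Delta$ to be a thin collar of the row inside the cone of the one-vertex side.) Draw our disc and the new edge in $\Sigma$, so that edges to $H$ and $H'$ leave $\Delta$ through its top and bottom. With the rest of $G^*$, this embeds $G$ and the new edge.

Let $C,D$ be disjoint cycles in this embedding. If one lies in $\Delta$, then one of them bounds a disc missing the other. Otherwise they meet $\Delta$ in disjoint arcs, which we push into the interior of $\Delta$ except at their ends.

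Suppose that some arc has both ends on the top, and take an innermost one, say in $C$. Close it up using its two edges to $H$, and also the edge $bc$ if they go to different vertices. This closed curve bounds, mod $2$, a surface in $\Sigma$ missing $D$. Adding it to $C$ removes the arc and preserves $\lk(C,D)$. Treat the bottom in the same way.

The remaining arcs can be isotoped onto the thin strip, with ends sliding along the top and bottom. Working from the left, first close the arcs with both ends on the left, innermost first. Then lead the arcs from the left to the top or bottom out along the outer rows. Do the same from the right. What remains is either a set of top-to-bottom arcs, which we place on levels, or at most $j$ left-to-right arcs, which we shift in order between rows. The two curves stay disjoint and end as sums of cycles of $G^*$. So $\lk(C,D)=0$, and the claim follows from (A).

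By maximality, if $H$ is empty then the ends of $u_1$ are adjacent, and likewise for $H'$. Each inner face lies between two consecutive terms, so two of its vertices that are nonadjacent in the drawing are nonadjacent in $G$. Hence every inner face is a triangle.

Let $s$ be the number of nonempty sets among $H,H'$, and let $p$ be the number of interior vertices. The disc has boundary length $2j+s$, so it has $3p+2j+s-3$ interior edges. Also counted by $\rho(B)$ are $2-s$ boundary edges along strands and $\partial(R)$ edges inside $T'$. Therefore
\[
\rho(B)\ge(3p+2j+s-3)+(2-s)+\partial(R)-3(p+j)=\partial(R)-j-1.\qedhere
\]
\end{proof}

In the next lemma the new edge goes to the vertex $w$ of Lemma~\ref{section}(d).

\begin{lem}\label{closure}
\begin{enumerate}
\item[(a)] No fork contains a moving strand of degree one in $\Gamma$.
\item[(b)] Suppose $\Gamma$ is a 4-cycle of moving strands, and insert a thin strip at a cut. Then there are no two disjoint crosses outside the thin strip, one on its first level and one on its last.
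\end{enumerate}
\end{lem}

\begin{proof}
Suppose otherwise. Let $J$ be the fork or 4-cycle, and take $T$ and $w$ as in Lemma~\ref{section}(d). In (a), let $x$ be the strand of degree one. In (b), number the strands $1,2,3,4$ cyclically and let $x\in\{1,2\}$, to be chosen later. The vertex of $x$ in $T$ is not adjacent to $w$. We shall show that this edge can be added.

The cutset $T_J\cup\{w\}$ divides the edges of $G$ into a left and a right part; put the edges inside the cutset on the left. Let $G^*$ be obtained by inserting a thin strip over $J$ between these parts, and embed it flatly. By 5-connectivity, each part has a path from $w$ to row $x$ avoiding the rest of the cutset. These paths and the row form a cycle, which bounds a disc whose interior misses $G^*$.

In (b) we choose this disc more carefully. By (B), take the disc for row $1$ together with discs for the quadrilaterals of the thin strip, which form an annulus $\Sigma$. Call the side of $\Sigma$ on which the first disc arrives the \emph{upper} side. For row $2$, add to this disc the quadrilaterals between rows $1$ and $2$, and push its interior off $\Sigma$ to the upper side.

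In the disc, draw an edge $e$ from $w$ to the middle of row $x$. It divides the disc into two, with boundaries $Z_L$ and $Z_R$. If $C$ contains $e$, then $C+Z_L$ and $C+Z_R$ lie in $G^*$. Hence
\begin{equation}\label{star}
\lk(C,D)=0\quad\text{if $D$ misses $C$ and one of $Z_L,Z_R$.}
\end{equation}

Contracting the rows gives an embedding of $G$ with the new edge. Its links lift to links $(C,D)$ that use only rows in the thin strip, and we must show that these are even. We may assume that $e\in C$ and, by symmetry, that the other edge of $C$ at $w$ is on the left. By~\eqref{star}, we may assume that $D$ has edges on both sides. It then changes sides at exactly two strands $y,z\in J\setminus\{x\}$. Let $x'$ be the fourth strand of $J$.

Suppose $y$ and $z$ can be joined in an inner level to the right of $e$, avoiding $C$ and row $x$. This writes $D$ as a sum of two cycles, one missing $Z_R$ and one missing $Z_L$, so $\lk(C,D)=0$. Such a path exists if $y$ and $z$ are adjacent, or if $C$ has no edge on the right. In the remaining case $C$ has a path on the right from $x'$ to $x$. If $x'$ and $x$ are adjacent, replace that path by an edge of a level. This changes $C$ by a cycle of $G^*$ missing $D$, and reduces to the previous case. In a fork, one of the pairs $xx'$ and $yz$ is adjacent, so (a) follows.

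In (b), we are left with links whose right part is a cross $Q$ avoiding $w$. For any cross $Q$ at either end of $\Sigma$, close its two paths by curves in $\Sigma$. For $i=1,2$, let $\lambda_i(Q)$ be the linking number obtained by lifting the curve with an end on row $i$ above the other. The curves cross an odd number of times, so
\[
\lambda_1(Q)+\lambda_2(Q)=1.
\]
These numbers do not depend on the curves. Indeed, changing the lower curve adds a curve homologous in $\Sigma$ to zero or to the level at the far end. That level does not link the upper cycle, which can be pushed down to a cycle of $G^*$ missing it.

Our link has linking number $\lambda_x(Q)$. To see this, use~\eqref{star} to replace the left part of $D$ by the path $yxz$ in an inner level to the left of $e$. Push $e$ across the left half of its disc until it runs just above row $x$. Finally, replace the left part of $C$ by a path in the first level, which changes $C$ by cycles of $G^*$ missing $D$.

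If $Q$ and $Q'$ are disjoint crosses at opposite ends, joining them along the rows gives a link of $G^*$. Split each of its cycles at a middle level, lifting the one through row $1$. The two terms pairing a left half with a right half vanish, since those halves can be slid onto disjoint cycles of $G^*$. Hence $\lambda_1(Q)+\lambda_1(Q')=0$.

By hypothesis one such pair exists, and any cross avoiding $w$ is disjoint from the member of this pair at the other end. So $\lambda_1$ takes the same value on all crosses avoiding $w$. Choose $x\in\{1,2\}$ so that $\lambda_x$ vanishes on them. Then all links are even, contradicting maximality.
\end{proof}

\begin{lem}\label{cycle}
$\Gamma$ is not a cycle of moving strands.
\end{lem}

\begin{proof}
Suppose it is, with length $r\ge4$. By (D), one period can be drawn in an annulus. A triangulated annulus has $\rho=0$, so some face admits a new edge.

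As in Lemma~\ref{band}, replace the period by a long thin strip to get $G^*$, span its quadrilaterals to get an annulus, and draw the period and the new edge there. Let $(C,D)$ be a link. If fewer than $r$ of its arcs run from one end of the annulus to the other, then a free row allows us to shift them around as often as necessary. The link can then be isotoped into $G^*$, so it is even. If there are $r$ such arcs and two consecutive ones belong to the same cycle, add the boundary of the region between them to that cycle. This reduces to the previous case.

By maximality, some link therefore has $r$ arcs belonging alternately to $C$ and $D$. In particular $r$ is even. At most one of its outside paths joins the two ends of the annulus, since two returns would give a $K_{4,4}$ minor as in Lemma~\ref{section}. By parity, none does. At each end the outside paths pair up the $r$ vertices without pairing consecutive ones, so they include a cross. If $r=4$, this contradicts Lemma~\ref{closure}(b).

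If $r>4$, lead the ends of the left cross into rows $1,\dots,4$ of the thin strip. With one level, this gives four pairwise adjacent connected sets $L_1,\dots,L_4$. Start a set $R_1$ in the remaining rows. Then, for $i=1,2,3$ in turn, end $L_i$ and continue its row as a new set $R_{i+1}$. Each $R_i$ is adjacent to $L_{i-1}$ and $L_i$, with indices mod $4$. End $L_4$ and lead the $R_i$ to the right cross, which joins $R_1$ to $R_3$ and $R_2$ to $R_4$. This gives a $K_6$ minor.
\end{proof}

\subsection{Elementary segments}

A segment $[T,T']$ with $T\ne T'$ is \emph{elementary} if it contains no other cut.

\begin{lem}\label{elementary}
Every elementary segment $B$ is a band or satisfies $\rho(B)=1$.
\end{lem}

\begin{proof}
Let $R$ be the advancing set, and let $B^-$ be $B$ without its non-advancing strands and end edges. Fix a stable linkage $\cP=(P_i)$ obtained by rerouting the strands.

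\medskip\noindent\emph{Step 1: every linkage $\cQ$ in $B$ arises from $\cP$ by reroutings.}
For each $i$ with $Q_i\ne P_i$, follow $Q_i$ from where it first leaves $P_i$ until it meets a member $P_{f(i)}$. It arrives after the point where $Q_{f(i)}$ leaves that member. Switching along a cycle of the map $f$ gives a linkage sharing longer initial paths with $\cQ$.

A cycle of length two would give crossing rungs. A longer one would give an automorphism of $\Gamma$ that rotates a cycle by one step and fixes all other strands. A neighbor of this cycle would then be adjacent to all of it, contrary to Lemma~\ref{section}(c). So the cycle would span $\Gamma$, and $\Gamma$ would be regular and triangle-free. Degree three is excluded by applying Lemma~\ref{section}(a) to an edge, and degree two by Lemma~\ref{cycle}. Thus the switch is a rerouting, and we repeat.

\medskip\noindent\emph{Step 2: the rungs in $B^-$ define a tree on $R$.}
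Regard $\cP$ as a flow in $B^-$ with unit vertex capacities, and form its residual digraph. Each vertex $v$ gives nodes $v^-$ and $v^+$, except that vertices of $T$ give only $v^+$ and vertices of $T'$ give only $v^-$. There is an arc $v^+\to v'^-$ for adjacent $v,v'$ whenever these nodes exist, and also its reverse if $v'$ follows $v$ on $\cP$. There is an arc $v^+\to v^-$ for inner vertices of $\cP$, and an arc $v^-\to v^+$ for vertices off $\cP$.

A set of nodes with no outgoing arc meets each member of $\cP$ in an initial part, and so determines a cut. If the set is nonempty and proper, this cut is neither $T$ nor $T'$, because no bridge with a vertex off $\cP$ attaches only to $T$ or only to $T'$. As $B$ is elementary, the digraph is strongly connected. In particular, the graph on $R$ defined by the rungs is connected.

Suppose an edge $ij$ of this graph lies on a cycle. For a linkage $\cQ$, consider the bridges in $B^-$ attached to both $Q_i$ and $Q_j$. They attach to no third member. For a closed walk or a $T$--$T'$ path, let $\varphi_\cQ$ be the signed number of its passages from $Q_i$ to $Q_j$ through these bridges.

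We can compute $\varphi_\cQ$ by counting steps onto $Q_j$ from the component of $B^--\bigcup_{l\ne i}Q_l$ containing $Q_i$. So it is unchanged when $Q_i$ is rerouted, and symmetrically when $Q_j$ is rerouted. Rerouting another member does not affect these bridges. By Step 1, $\varphi=\varphi_\cQ$ is independent of $\cQ$.

An integral maximum flow consists of a linkage and cycles disjoint from it, so $\varphi$ vanishes on it. Hence $\varphi$ vanishes on every directed cycle of the residual digraph. By strong connectivity it vanishes on every closed walk in $B^-$. But a cycle through $ij$ lifts to a closed walk with $\varphi=\pm1$, a contradiction.

\medskip\noindent\emph{Step 3: the interior of a member $P_u$ has rungs to at most two sides of $u$.}
Suppose $u$ has three sides. For $p<p'$ on $P_u$, a \emph{jump} from $p$ to $p'$ is a directed path from $p^+$ to $p'^-$ that otherwise avoids $P_u$. It \emph{covers} the vertices strictly between $p$ and $p'$. By strong connectivity, every interior vertex of $P_u$ is covered. By Step 2, a jump leaves and returns through bridges of the same side $x$ and stays in that branch of the tree. Call it an $x$-jump. Both of its ends have rungs to $x$.

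Augmenting the flow along a jump and back along $P_u$ frees the covered vertices and leaves the other two branches unchanged. Therefore
\begin{equation}\label{jump}
\text{the vertices covered by an $x$-jump do not have rungs to both other sides.}
\end{equation}

Suppose that $m_1P_um_2$ is a minimal interior subpath with rungs to all three sides. By~\eqref{jump}, $m_1\ne m_2$. So within this subpath some side $y$ is met only at $m_1$, and another side $z$ only at $m_2$. By symmetry, assume that the third side $x$ is met at a vertex other than $m_1$.

By~\eqref{jump}, no $y$-jump covers a vertex of the subpath. A $z$-jump can do so only if it ends at $m_2$ and $x$ is met only at $m_2$. So $m_2$ is covered by an $x$-jump $K$, from $p$ to $p'$. Choose it with $p$ as early as possible. By~\eqref{jump}, $m_1\le p<m_2$. Since $p$ has a rung to $x$, it is itself covered by an $x$-jump $K'$, from $q<p$ to $q'>p$. We shall find an $x$-jump from $q$ to $p'$, contradicting the choice of $p$.

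Let $\beta$ be the first bridge used by $K$, and $\gamma$ the last bridge used by $K'$. If $\beta=\gamma$, we can splice the two jumps there. Assume $\beta\ne\gamma$. If $K$ lay entirely in $\beta$, rerouting $P_u$ along it would free $q'$ and $m_2$ and create a rung between $x$ and $z$. So $K$ passes through $\beta$ to a vertex $t$ of $P_x$.

Let $s$ be the vertex from which $K'$ last enters $\gamma$ if it lies on $P_x$, and otherwise any attachment of $\gamma$ on $P_x$. The rungs from $p$ to $t$ and from $q'$ to $s$ do not cross, so $t\le s$. We can go from $q$ to $s$ along $K'$ or through $\gamma$, move backward along $P_x$ to $t$, and continue along $K$. This walk contains the required jump.

\medskip\noindent\emph{Step 4: conclusion.}
Ignore end edges. If each advancing member has rungs to at most two sides, then the tree of Step 2 is a path and $B$ is a band. So suppose $P_u$ has rungs to three sides. Write $v_0,v_1$ for the ends of an advancing member $P_v$.

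By Step 3, some side has rungs only to $u_0$ and $u_1$. Any such side advances, since otherwise its bridges would have at most three attachments. By strong connectivity, its branch contains a jump from $u_0$ to $u_1$. By~\eqref{jump}, the interior of $P_u$ therefore has rungs to at most one side. That side also advances, by 5-connectivity. So $u$ and its three neighbors form an advancing fork, and by Lemma~\ref{section}(d) there is at most one further strand $w$.

Let $y$ be a neighbor of $u$ whose branch of the tree consists of $y$ alone. Let $K_y$ be the set of vertices outside $T\cup T'$ that lie on $P_y$ or in its bridges, together with the interior of $P_u$ if that has rungs to $y$. If $K_y$ were empty, the jump in this branch would use the crossing edges $u_0y_1$ and $y_0u_1$. So $K_y$ is nonempty and has at least five neighbors. These must be $u_0,u_1,y_1,w,y_0$, where $w$ does not advance. The same argument now applies to all three neighbors $y$ of $u$, and $\Gamma=K_{2,3}$.

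Route $u$ through a different branch, and represent that route by an edge $u_0u_1$. Then (D), applied as in Lemma~\ref{band} to the sequence $u,y,w$, draws $K_y$ in a disc bounded by the pentagon $u_0u_1y_1wy_0$.

Replace each of the three sets $K_y$ by a single vertex adjacent to its pentagon, and include the edge $u_0u_1$. The resulting segment is a minor of a thin strip: let the three neighbors of $u$ advance, then $u$, then the three neighbors again. So the resulting graph is linkless.

Each of these three vertices can in turn be replaced by any graph drawn in its pentagon. Indeed, by (B) its five triangles span a disc. A link with no component in this disc crosses it in at most two arcs, and if there are two, then one has consecutive ends. So the arcs can be isotoped onto the wheel, and the link is even.

By maximality, $u_0u_1$ is an edge of $G$ and the three discs are triangulated. Each has $3|K_y|+2$ interior edges. Adding $u_0u_1$ and the six edges inside $T'$, and counting the four vertices of $T'\setminus T$, gives $\rho(B)=6+1+6-12=1$.
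\end{proof}

\begin{proof}[Proof of Proposition~\ref{periodic}]
Divide a period into elementary segments, and repeat this division periodically.

Suppose first that every moving strand has degree at least two in $\Gamma$. For a band with advancing path $R$, each end of $R$ meets a further edge of $\Gamma$. Hence $\partial(R)\ge|R|+1$ unless $\Gamma$ is a cycle on $R$, which Lemma~\ref{cycle} excludes. By Lemmas~\ref{band} and~\ref{elementary}, every elementary segment has $\rho\ge0$, a contradiction.

So some moving strand $x$ has degree one. Suppose there is a fork. By Lemma~\ref{closure}(a), $x$ is outside it, and by Lemma~\ref{section}(d) it is the only strand outside it. The center of the fork has a moving neighbor not adjacent to $x$. That neighbor has degree one, contrary to Lemma~\ref{closure}(a).

Thus there is no fork. The moving strands form a path from $x$ to some strand $u$, and only $u$ can be adjacent to hubs. If $u$ has at most two sides, then two consecutive periods form a band with $u_1=x$ and $H=\emptyset$. By Lemma~\ref{band}, an edge joins the ends of $x$ in this band. This edge bypasses the cut between the two periods, a contradiction.

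Hence $u$ has three sides: a moving strand and two nonadjacent hubs. There is no fork, so every elementary segment is a band, by the proof of Lemma~\ref{elementary}. In such a band the interior of $u$ has rungs to at most one hub. This is clear if the moving neighbor of $u$ advances, and otherwise $u$ has no interior, by 5-connectivity.

Group consecutive elementary segments into pieces, ending a piece immediately after each segment in which $u$ advances. Let $R$ be the advancing set of a piece. Advancing the components of $\Gamma[R]$ one at a time divides the piece into bands, since only its last segment contributes interior vertices to $u$. For a path $R'$ we have $\partial(R')-|R'|-1=\sum_{v\in R'}(\deg_\Gamma v-2)$. So by Lemma~\ref{band}, the piece has
\[
\rho\ge\sum_{v\in R}(\deg_\Gamma v-2)\ge0,
\]
because $u\in R$ has degree three and only $x$ has degree one. Summing over a period gives the final contradiction.
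\end{proof}

\section{Conclusion}

We have shown that 5-connected maximally linkless graphs have at least $3n-C$ edges, and that infinitely many have at most $3n+C'$. The smallest asymptotic ratio of edges to vertices among these graphs is therefore exactly $3$, as it is for maximally planar graphs. The proof also shows that every large non-apex example can be reduced to a smaller one, either by retriangulating a planar disc or by removing a section between two separators of equal size.

Our argument does not give an explicit value of $C$. It also does not determine the smallest ratio for unrestricted maximally linkless graphs, which lies between $2$ and $\frac{25}{12}$. We do not know whether Theorem~\ref{main} holds for 4-connected graphs.

\end{document}
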